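\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}
\title{Edge-transitive cyclic Haar graphs and arc-transitive dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\B{\mathcal{B}}
\def\Ha{\mathcal{H}}
\def\Or{\mathcal{O}}
\def\Fa{\mathcal{F}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\ba{\bar{\alpha}}
\def\bb{\bar{\beta}}
\def\bO{\bar{\Omega}}
\def\PGaL{\mathrm{P\Gamma L}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\maketitle

\begin{abstract}
Let $\cay(D_n,S)$ be a connected arc-transitive Cayley graph on the dihedral group of order $2n$. We determine all such graphs when $n$ is odd, and for every $n$ when $S$ consists of reflections. The latter are the edge-transitive cyclic Haar graphs. Their connection sets turn out to be preimages of products of an orbit of an affine group with sets from a short list: complements of a point, Singer difference sets, classical relative difference sets, and sporadic sets modulo $11$ and $14$. More generally, we classify the connected arc-transitive bicirculants of twice odd order. Besides Haar graphs and circulants, they form families built from the Petersen graph and from the Fano plane.

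\medskip\noindent{\it Keywords:} arc-transitive graph, dihedral group, cyclic Haar graph, bicirculant, difference set.

\medskip\noindent{\it MSC 2020:} 05C25, 20B25, 05B10.
\end{abstract}

\section{Introduction}

Groups and graphs are finite throughout, and graphs are simple unless loops are explicitly allowed. The neighbourhood of a vertex $\alpha$ in a graph $\Gamma$ is denoted by $\Gamma(\alpha)$. The graph is \emph{edge-transitive} (\emph{arc-transitive}) if $\aut(\Gamma)$ is transitive on the edges (on the ordered pairs of adjacent vertices). Distinct vertices with the same neighbourhood are \emph{twins}. We write $\Sigma[\overline{K}_k]$ for the graph obtained from $\Sigma$ by replacing every vertex with $k$ copies having the same neighbours. In the \emph{tensor product} $\Sigma\times\Lambda$, two pairs are adjacent if they are adjacent in both coordinates.

A graph is a \emph{circulant} if it has a regular cyclic group of automorphisms, and a \emph{dihedrant} if it has a regular dihedral one. It is a \emph{bicirculant} if it has a semiregular cyclic group of automorphisms with two orbits. For a cyclic group $C$ and $S\subseteq C$, the \emph{cyclic Haar graph} $\Ha(C,S)$ has vertex set $C\times\{0,1\}$, and $(x,0)$ is adjacent to $(y,1)$ when $yx^{-1}\in S$ (see \cite{HMP}). These are exactly the Cayley graphs on dihedral groups whose connection set consists of reflections. Every dihedrant is a bicirculant, and every circulant of even order is a dihedrant.
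\medskip

Arc-transitive circulants were classified by Kov\'acs \cite{K04} and Li \cite{L05}; see also \cite{LXZ}. For dihedrants, the known classifications need an additional hypothesis. One such hypothesis is an arc-transitive overgroup of the dihedral group with cyclic vertex stabilizers, which is the case of regular Cayley maps. This was studied in \cite{KMM,KK16} and settled by Kov\'acs and Kwon \cite{KK21}; for maps on other groups see \cite{DYL,HQ}. Further results cover the $2$-arc-transitive dihedrants \cite{DMM}, the locally primitive ones \cite{P14}, those with a quasiprimitive or bi-quasiprimitive group \cite{SLZ}, and those of order twice an odd prime power \cite{K13}. Arc-transitive bicirculants are known in small valencies (see \cite{KKM,AHK} and the references there). Devillers, Giudici and Jin \cite{DGJ} found the basic graphs of which they are normal covers, which leaves the determination of the covers open.

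In this paper we impose no condition on the valency or on the vertex stabilizer. To state the results, let $q$ be a power of a prime $p$, and let $\tr:\F_{q^r}\to\F_q$ be the trace. A \emph{basic triple} $(U,Z,R)$ consists of a cyclic group $U$, a subgroup $Z$ and a subset $R$ which, up to isomorphism, are one of the following:
\begin{enumerate}[(a)]
\item $|U|\ge4$, $Z=1$ and $R=U\setminus\{1\}$;
\item $U=\F_{q^r}^*/\F_q^*$ with $r\ge3$, $Z=1$ and $R=\{x\F_q^*:\tr(x)=0\}$;
\item $U=\F_{q^r}^*/Y$ with $r\ge2$ and $Y\le\F_q^*$, $Z=\F_q^*/Y$ and $R=\{xY:\tr(x)=1\}$;
\item $U=\Z_{11}$, $Z$ is trivial, and $R$ is $\{1,3,4,5,9\}$ or its complement;
\item $U=\Z_{14}$, $Z=\{0,7\}$ and $R=\{2,4,7,8\}$.
\end{enumerate}
The \emph{degree} of the triple is $|U:Z|$. In case (c), an automorphism of $Z$ is \emph{admissible} if it is a power of $x\mapsto x^p$. In the other cases $\aut(Z)$ is trivial, and the identity is admissible. An \emph{affine permutation} of a cyclic group is a permutation $x\mapsto x^jz$, and $x\mapsto x^j$ is its \emph{linear part}.

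\begin{thm}\label{haar}
A connected cyclic Haar graph $\Ha(C,S)$ is edge-transitive if and only if, for some subgroup $W\le C$, the set $S$ is the full preimage of a translate of a set
$$R_1R_2\cdots R_t\,A\subseteq C/W\qquad(t\ge0)$$
with the following properties:
\begin{enumerate}[(1)]
\item $(U_i,Z_i,R_i)$ are basic triples with $U_i\le C/W$, and their degrees $d_i$ are pairwise coprime.
\item $C/W$ has a subgroup $N$ of index $d_1\cdots d_t$ such that $U_i\cap N=Z_i$ for all $i$.
\item $A$ is an orbit of a group of affine permutations of $N$ whose linear parts are admissible on every $Z_i$.
\end{enumerate}
If the graph is twin-free, then $W=1$, and one may take for $N$ the core of $C$ in $\aut(\Ha(C,S))$.
\end{thm}

For example, the basic triples with $|R|=4$ give graphs on $10$, $14$, $26$, $28$ and $30$ vertices. These are the five sporadic graphs of \cite{KKM}.

The second theorem needs one more construction. Let $\Lambda$ be a graph, possibly with loops, whose vertex set is partitioned into triples. The vertices of $\Fa(\Lambda)$ are the pairs $(x,f)$, where $x$ is a point of the Fano plane and $f$ is a bijection from the set of lines through $x$ onto one of the triples. We join $(x,f)$ and $(x',f')$ if $x\ne x'$ and $f(\ell)$ is adjacent to $f'(\ell)$ in $\Lambda$, where $\ell$ is the line $xx'$. For a circulant on $\Z_m$ with $3\mid m$, the triples are the cosets of the subgroup of order $3$. Below, a circulant $\Lambda$ may be disconnected, and it may be the graph which has just a loop at each vertex.

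\begin{thm}\label{odd}
Let $n$ be odd. A connected graph $\Gamma$ of order $2n$ is an arc-transitive bicirculant if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $\Gamma$ is one of the graphs in Theorem~\ref{haar}.
\item $\Gamma$ is an arc-transitive circulant.
\item $\Gamma\cong(\Pi\times\Lambda)[\overline{K}_k]$, where $\Pi$ is the Petersen graph or its complement, and $\Lambda$ is an arc-transitive circulant of order prime to $5$.
\item $\Gamma\cong\Fa(\Lambda)[\overline{K}_k]$, where $\Lambda$ is a circulant on $\Z_m$, $3\mid m$, $7\nmid m$, and some arc-transitive group of automorphisms of $\Lambda$ preserves the set of triples.
\end{enumerate}
\end{thm}

\begin{cor}\label{dih}
For odd $n$, the connected arc-transitive dihedrants of order $2n$ are exactly the graphs in cases (1) and (2) of Theorem~\ref{odd}.
\end{cor}

The next corollary holds for all orders. In geometric terms it describes the connected flag-transitive cyclic configurations.

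\begin{cor}\label{conf}
A connected arc-transitive dihedrant without $4$-cycles is isomorphic to $\Ha(C,S)$, where either $S$ is an orbit of a group of affine permutations of $C$, or $(C,Z,S)$ is a basic triple for some $Z$. In the latter case the triple has type (b) with $r=3$, type (c) with $r=2$ and $Y=1$, or type (e).
\end{cor}

We do not settle the case where $n$ is even and the connection set contains a rotation. Further dihedrants occur there, for instance $K_4\times K_6$.

The idea of passing to the core of the cyclic subgroup comes from \cite{KMM,KK16}. Minimal blocks are used for circulants in \cite{L05}. What allows us to control the covers is Lemma~\ref{key}: in a twin-free graph, the centralizer of the core cannot fix one end of an edge and slide the other end along its orbit under the core. The proofs depend on the classification of finite simple groups through Theorem~\ref{prim}.

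\section{Preliminaries}

Groups act on the right. We write $G^\Delta$ for the group induced by $G$ on an invariant set $\Delta$, and $G^\infty$ for the last term of the derived series of $G$.

\paragraph{2.1 Invariant partitions.}
An invariant partition for a transitive group is \emph{non-trivial} if its blocks have more than one point; a single block is allowed. It is \emph{minimal} if it is non-trivial and has no proper non-trivial invariant refinement. In that case the stabilizer of a block is primitive on the block.

Suppose that the group contains a semiregular cyclic subgroup $C$ with two orbits. If some block meets both orbits, then $C$ is transitive on the blocks, and the stabilizer in $C$ of a block has two orbits of equal length on it. We call such a partition \emph{mixed}. Otherwise the blocks are the orbits of a subgroup of $C$, and the partition is \emph{pure}.

The twin classes of a vertex-transitive graph $\Gamma$ form an invariant partition. Thus $\Gamma\cong\Sigma[\overline{K}_k]$ with $\Sigma$ twin-free, and $\Gamma$ is arc-transitive if and only if $\Sigma$ is.

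\begin{lem}\label{twin}
Let $\Gamma$ be twin-free and arc-transitive. Then no neighbourhood $\Gamma(\alpha)$ contains a block of a non-trivial $\aut(\Gamma)$-invariant partition.
\end{lem}

\begin{proof}
Otherwise, by arc-transitivity, every neighbourhood is a union of blocks. Two vertices in one block are then twins.
\end{proof}

We shall also use the following without reference. If $\Gamma$ is connected and arc-transitive, $K\trianglelefteq\aut(\Gamma)$, and $K_\alpha$ fixes a neighbour of $\alpha$, then $K$ is semiregular.

\paragraph{2.2 Primitive groups containing an element with one or two cycles.}
Part (1) of the next theorem is taken from Jones \cite{J02}, and part (2) is a special case of a theorem of M\"uller \cite[Theorem~3.3]{M13}. The group $\PSL_r(q)$ always acts on the $(q^r-1)/(q-1)$ projective points, and $A_5$ of degree $5$ is counted as $\PSL_2(4)$. A \emph{Singer subgroup} of $\PGL_r(q)$ is a conjugate of $\F_{q^r}^*/\F_q^*$.

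\begin{thm}\label{prim}
Let $P$ be a primitive group of degree $d\ge2$.
\begin{enumerate}[(1)]
\item If $P$ contains a $d$-cycle, then $d$ is prime and $P\le\AGL_1(d)$, or $P=S_4$, or $P$ is almost simple. In the last case the socle is $A_d$ $(d\ge6)$, $\PSL_r(q)$, $\PSL_2(11)$ or $M_{11}$ $(d=11)$, or $M_{23}$ $(d=23)$. Every regular cyclic subgroup of $\PGaL_r(q)$ is a Singer subgroup, except when $(r,q)=(2,8)$ and the subgroup is not contained in $\PGL_2(8)$.
\item If $d=2e$ with $e\ge3$ odd, and $P$ contains an element with two cycles of length $e$, then $P$ is almost simple. Its socle is $A_d$, $\PSL_r(q)$, $M_{22}$ $(d=22)$, or $A_5$ acting on the $10$ unordered pairs.
\end{enumerate}
\end{thm}

We need some standard facts about these socles $T$ (see \cite{Atlas,KL}). In each case $P/T$ is solvable, and $T$ is $2$-transitive except for $A_5$ on pairs.
\begin{enumerate}[(F1)]
\item Twisting the action of $T$ by automorphisms gives at most one inequivalent action. It exists only for $A_6$ of degree $6$, for $\PSL_r(q)$ with $r\ge3$ (on hyperplanes), and for $\PSL_2(11)$ of degree $11$. A point stabilizer has one orbit in the second action for $A_6$, and orbits of lengths $5$ and $6$ for $\PSL_2(11)$.
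\item The Schur multipliers of $\PSL_2(11)$, $M_{11}$, $M_{22}$, $M_{23}$ have orders $2$, $1$, $12$, $1$. That of $A_d$ has order $2$, or $6$ if $d=6,7$. The group $2.A_d$ contains $Q_8$ over a Klein subgroup of $A_4$, and $3.A_6$ has Sylow $3$-subgroups of exponent $3$. A quasisimple cover of $\PSL_r(q)$ whose centre has order prime to $q$ is a quotient of $\SL_r(q)$. The condition on the centre always holds if $q$ is odd and $r\ge3$.
\item The stabilizer in $\SL_r(q)$ of a point acts on that point by a scalar. The kernel of this homomorphism onto $\F_q^*$ is the derived subgroup of the stabilizer, unless $(r,q)$ is $(2,2)$, $(2,3)$ or $(3,2)$. For $r\ge3$ the kernel is perfect, unless $(r,q)$ is $(3,2)$ or $(3,3)$. In the non-linear cases the point stabilizer of $T$ is perfect, except for $M_{10}<M_{11}$ and $S_3<A_5$.
\item For $T=M_{11}$ or $\PSL_3(2)$, a point stabilizer has a unique non-trivial linear character, its \emph{sign}. The signs of two distinct point stabilizers differ on their intersection.
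\end{enumerate}
To see the last claim, suppose that they agree. By Mackey's formula, the character induced from the sign is then a sum of two non-trivial irreducible characters, of total degree $11$ or $7$ respectively. This is impossible: the non-trivial irreducible degrees are at least $10$ for $M_{11}$, and are $3,6,7,8$ for $\PSL_3(2)$.

\section{The core of the cyclic subgroup}

In this section and the next we use the following notation:
\begin{enumerate}[-]
\item $\Gamma$ is a connected, twin-free, arc-transitive graph on the vertex set $\Omega$, and $G=\aut(\Gamma)$;
\item $C\le G$ is cyclic of order $n$, and semiregular with two orbits;
\item $N$ is the core of $C$ in $G$, and $X=C_G(N)$, so that $C\le X\trianglelefteq G$;
\item $\ba$ is the $N$-orbit of the vertex $\alpha$, and $\bO$ is the set of $N$-orbits.
\end{enumerate}

\begin{lem}\label{key}
If $(\alpha,\beta)$ is an arc and $g\in X$ fixes $\alpha$ and $\bb$, then $g$ fixes $\beta$. Consequently, the kernel of $X$ on $\bO$ is $N$.
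\end{lem}

\begin{proof}
Since $g$ centralizes $N$, it acts on $\bb$ as some $z\in N$. So $\Gamma(\alpha)$ contains the $\langle z\rangle$-orbit of $\beta$. As $\langle z\rangle\trianglelefteq G$, Lemma~\ref{twin} gives $z=1$. It follows that the kernel of $X$ on $\bO$ is semiregular. It has the same orbits as $N$, so it equals $N$.
\end{proof}

Call a minimal $G$-invariant partition of $\bO$ \emph{good} if it is pure, or if $n$ is odd and its blocks have size greater than $2$.

\begin{lem}\label{piece}
Let $\B$ be a good partition with blocks of size $d$, and let $K$ be the kernel of $X$ on $\B$. Then $K/N$ is faithful on every block. Either $d=4$ and $K/N=S_4$, or $K/N$ is almost simple with one of the socles in Theorem~\ref{prim}.
\end{lem}

\begin{proof}
Let $C_\B$ be the subgroup of $C$ fixing every block, so that $C_\B\le K$. Fix an arc $(\alpha,\beta)$. Let $\bar\Delta$ and $\bar\Delta'$ be the blocks containing $\ba$ and $\bb$, and let $\Delta,\Delta'\subseteq\Omega$ be their preimages. The stabilizer of $\bar\Delta$ in $G$ induces on it a primitive group $P$. Theorem~\ref{prim} applies to $P$, because of the action of $C_\B$. Moreover, $K$ induces a non-trivial normal subgroup of $P$.
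\medskip

\noindent{\bf Case 1.} $d=p$ is prime and $P\le\AGL_1(p)$.

We show that this cannot happen. By Lemma~\ref{key}, $K/N$ embeds in a direct power of $\AGL_1(p)$. So its Sylow $p$-subgroup is normal and elementary abelian, and the preimage of this subgroup in $K$ is nilpotent. Let $u$ generate the Sylow $p$-subgroup of $C_\B$, and let $Q$ be its normal closure in $G$. Then $Q$ is a $p$-group, $N_p=\langle u^p\rangle=Q\cap N$ is central in $Q$, and $Q/N_p$ is elementary abelian. The orbits of $Q$ have $p$-power length dividing $|\Delta|$, so they are the orbits of $\langle u\rangle$. Thus $Q=Q_\alpha\langle u\rangle$. It suffices to prove that $Q_\alpha$ fixes $\beta$. Indeed, then $Q=\langle u\rangle$ is normal in $G$, whereas $u\notin N$.

If $N_p=1$, the $Q$-orbits have length $p$, and $Q_\alpha$ fixes $\beta$ by Lemma~\ref{twin}.

Let $N_p\ne1$. We claim that $g\mapsto g^pN_p^{\,p}$ is a homomorphism $Q\to N_p/N_p^{\,p}$. Commutators in $Q$ are central of order dividing $p$, and
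$$(gh)^p=g^ph^p[h,g]^{p(p-1)/2}.$$
This proves the claim unless $p=|N_p|=2$. In that case, two non-commuting conjugates of $u$ would generate a group $Q_8$ with centre $N_2$. On an invariant set of size $4$ the centre of $Q_8$ acts trivially, whereas $N_2$ is semiregular. So $Q$ is abelian, and the claim holds again.

The kernel of this homomorphism contains $Q_\alpha N_p$ but not $u$, so it equals $Q_\alpha N_p$. For the same reason it equals $Q_\beta N_p$. Hence $Q_\alpha$ fixes $\bb$, and by Lemma~\ref{key} it fixes $\beta$.
\medskip

In the remaining cases let $J$ be the kernel of $K$ on $\bar\Delta$. It is enough to show that $J$ is trivial on $\bar\Delta'$. Connectedness then implies that $J$ is trivial on $\bO$, and so $J=N$. Suppose that $J$ is non-trivial on $\bar\Delta'$.
\medskip

\noindent{\bf Case 2.} $P$ is almost simple.

The group $J$ induces on $\bar\Delta'$ a group containing the socle. Therefore $K^{\Delta'}/J^{\Delta'}$ is solvable, and $J^\infty$ and $K^\infty$ induce the same group on $\Delta'$. On the other hand $J^\Delta$ is solvable, so $J^\infty$ fixes $\alpha$. Thus $\Gamma(\alpha)$ contains the $K^\infty$-orbit of $\beta$, contrary to Lemma~\ref{twin}.
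\medskip

\noindent{\bf Case 3.} $P=S_4$.

Here $K$ induces $S_4$ on every block. Let $J_1\trianglelefteq K$ consist of the elements of $J$ that act on $\bar\Delta'$ as elements of the regular Klein group. Then $J_1=N(J_1)_\alpha$, and $(J_1)_\alpha$ is transitive on $\bar\Delta'$.

Suppose that an element of $(J_1)_\alpha$ fixes $\bb$. Then it fixes every point of $\bar\Delta'$. Each of these $N$-orbits contains a neighbour of $\alpha$, so by Lemma~\ref{key} the element is trivial on $\Delta'$. Hence $J_1$ induces on $\Delta'$ a regular group $N\times V$, where $V\cong\Z_2^2$ is induced by $(J_1)_\alpha$. This group is normalized by a generator of $C_\B$, which acts on $\Delta'$ as a single cycle.

If $|N|$ is even, that generator permutes the eight orbits of the subgroup of squares of $N\times V$ as an $8$-cycle in $\AGL_3(2)$. But $\AGL_3(2)\le\GL_4(2)$ has no element of order $8$.

If $|N|$ is odd, then $V\trianglelefteq K^{\Delta'}$, and the $V$-orbits are the orbits of $O_2(K^{\Delta'})$. As $\Delta'$ varies, the latter orbits form a $G$-invariant partition of $\Omega$. Since $\Gamma(\alpha)$ contains $\beta^V$, this contradicts Lemma~\ref{twin}.
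\end{proof}

\section{The normal subgroup attached to a good partition}

Keep the notation of Lemma~\ref{piece}. Put $L=K^\infty$ if $K/N$ is almost simple, and $L=K'$ if $K/N=S_4$. Put $T=LN/N$. Then $L\trianglelefteq G$. In the first case $L$ is quasisimple. In the second, $K$ is a central extension of $S_4$, so $L$ is a quotient of the derived subgroup $\SL_2(3)$ of a Schur cover of $S_4$. We then regard $T=A_4$ as $\PSL_2(3)$. In both cases there is no non-trivial homomorphism $L\to L\cap N$. Hence:
\begin{equation}\label{aut}
\text{an automorphism of $L$ which is trivial on $L/(L\cap N)$ is trivial.}
\end{equation}

For a vertex $\alpha$, let $H_\alpha$ be the stabilizer of $\ba$ in $L$. Define a homomorphism $\lambda_\alpha:H_\alpha\to N$ by $\alpha^h=\alpha^{\lambda_\alpha(h)}$. It is the identity on $L\cap N$. Its image $Z$ does not depend on $\alpha$, because $G$ is transitive and $N$ is cyclic. The orbits of $L$ on $\Omega$ have length $d|Z|$. For every arc $(\alpha,\beta)$ we have
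\begin{equation}\label{agree}
H_\alpha\ne H_\beta,\qquad\text{and}\qquad\lambda_\alpha=\lambda_\beta\ \text{ on }\ H_\alpha\cap H_\beta .
\end{equation}
Indeed, $H_\alpha=H_\beta$ would imply by connectedness that $H_\alpha$ is normal in $L$, which it is not. The second statement is Lemma~\ref{key} applied to $h\lambda_\alpha(h)^{-1}$.

\begin{lem}\label{types}
For an arc $(\alpha,\beta)$, one of the following holds:
\begin{enumerate}[(a)]
\item $Z=1$, and the actions of $T$ on the blocks are $2$-transitive and all equivalent.
\item $Z=1$, $T=\PSL_r(q)$ with $r\ge3$, $\ba$ is a point, and $\bb$ is a hyperplane containing it.
\item $L$ is a quotient of $\SL(V)$, where $V=\F_q^r$, $\ba$ is a point, and $\bb$ is a hyperplane not containing it. There is an epimorphism $\phi:\F_q^*\to Z$ such that $\lambda_\alpha$ and $\lambda_\beta$ are given by applying $\phi$ to the scalar induced on $\ba$ and on $V/\bb$, respectively. If $r=2$, then $Z\ne1$.
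\item $Z=1$, $T=\PSL_2(11)$, $d=11$, and adjacent blocks carry inequivalent actions.
\item $|Z|=2$, $L=\PSL_3(2)$, $\ba$ is a point, and $\bb$ is a line not containing it.
\item $Z=1$, $\B$ is mixed, and $T=A_5$ acts on every block as on the $10$ pairs.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $L$ is perfect, and let $\theta$ be a faithful linear character of $N$. In the representation of $L$ induced from $\theta\circ\lambda_\alpha$, an element $z\in L\cap N$ acts as the scalar $\theta(z)$. Taking determinants shows that $|L\cap N|$ divides $d$.
\medskip

\noindent{\bf Case 1.} $T$ is not $\PSL_r(q)$ acting on projective points.

We first show that $L\cap N=1$. For $\PSL_2(11)$, $M_{11}$ and $M_{23}$ this follows from (F2). It also follows for $M_{22}$ and for $A_5$ on pairs, since $|N|$ is then odd.

Let $T=A_d$ with $d\ge6$. By (F2), an involution of $L\cap N$ would lie in $H_\alpha'\le\ker\lambda_\alpha$, which is impossible. The only other possibility is $d=6$ and $L=3.A_6$. Let $v$ generate the Sylow $3$-subgroup of $C_\B$. Then $v^3$ generates the non-trivial Sylow $3$-subgroup of $N$. But $v=hz$ for some $3$-elements $h\in L$ and $z\in N$. By (F2) this gives $v^3=z^3$, a contradiction.

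Thus $L=T$. By (F3), $Z\ne1$ is possible only for $A_5$ on pairs and for $M_{11}$, and then $|Z|=2$. The former is excluded because $|N|$ is odd, and the latter by (F4) and \eqref{agree}. So $Z=1$.

If $T=A_6$ had inequivalent actions on adjacent blocks, then by (F1) the set $\Gamma(\alpha)$ would contain the orbit $\beta^L$, contrary to Lemma~\ref{twin}. So (F1) leaves (a), (d) and (f).
\medskip

\noindent{\bf Case 2.} $T=\PSL_r(q)$ acts on projective points.

As $d$ is prime to $q$, the group $L$ is a quotient of $\SL(V)$. We may choose notation so that $\ba$ is a point. Then $\bb$ is a different point or a hyperplane. When $r=2$ we view $\bb$ as a hyperplane.

Suppose first that $(r,q)\ne(3,2)$. Then $\lambda_\alpha$ factors through the scalar induced on $\ba$. Likewise $\lambda_\beta$ factors through the scalar induced on the point $\bb$, or on $V/\bb$ if $\bb$ is a hyperplane. This is (F3), except when $(r,q)=(2,3)$. In that case $\lambda_\alpha$ extends to the stabilizer of $\ba$ in $K$. This stabilizer inverts the subgroup of order $3$ of $H_\alpha$, so $\lambda_\alpha$ is trivial on that subgroup, as required.

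If $r\ge3$ and $\bb$ is a point or a hyperplane through $\ba$, the two scalars take all values independently on $H_\alpha\cap H_\beta$. Then \eqref{agree} gives $Z=1$, and we obtain (a) or (b). If $V=\ba\oplus\bb$, the two scalars are equal and take every value. Then \eqref{agree} gives (c), or (a) if $r=2$ and $Z=1$.

Finally let $(r,q)=(3,2)$. If $Z=1$, we have (a), (b) or (c). Otherwise $|Z|=2$, and $\lambda_\alpha$, $\lambda_\beta$ are the signs of two subgroups $S_4$. By (F4) and \eqref{agree}, $\bb$ is a line. If it contained $\ba$, the kernels of the two signs on $H_\alpha\cap H_\beta$ would be the distinct subgroups $O_2(H_\alpha)$ and $O_2(H_\beta)$. So (e) holds.
\end{proof}

\section{Proof of Theorem~\ref{haar}}

\paragraph{5.1 Necessity.}
Let $\Gamma=\Ha(C,S)$ be connected and edge-transitive, with sides $\Omega_0$ and $\Omega_1$. For $s\in S$, the automorphism $(x,i)\mapsto(sx^{-1},1-i)$ reverses the edge $\{(1,0),(s,1)\}$. So $\Gamma$ is arc-transitive.

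The twin classes lie within the sides, so they are the orbits of a subgroup $W\le C$. Then $S$ is the full preimage of its image $S/W$, and $\Ha(C/W,S/W)$ is twin-free. We may therefore assume that $\Gamma$ is twin-free, and use the notation of Section~3. After translating $S$, we may also assume that $\alpha=(1,0)$ and $\beta=(1,1)$ are adjacent. The subgroup $G^+\le G$ preserving the sides is transitive on the edges.

Let $\B_1,\ldots,\B_t$ be all the pure minimal partitions of $\bO$, and let $d_i$, $L_i$, $T_i$, $Z_i$ be the corresponding objects of Section~4. The $L_i$-orbits form a pure partition of $\Omega$. So they are the orbits of a subgroup $U_i\le C$, with $U_i\cap N=Z_i$ and $|U_i:Z_i|=d_i$. Put $E=NL_1\cdots L_t\trianglelefteq G$.
\medskip

\noindent{\bf Step 1.} \emph{The $d_i$ are pairwise coprime, and $|C:N|=d_1\cdots d_t$.}

The blocks of $\B_i$ are the orbits of the subgroup of order $d_i$ of $C/N$. Blocks of distinct minimal partitions meet in at most one point. Hence the $d_i$ are pairwise coprime, and their product divides $|C:N|$. It also follows that $T_i\cap T_j=1$ for $i\ne j$, so $T_i$ and $T_j$ commute.

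Adjacent blocks of $\B_i$ either always carry equivalent actions of $T_i$, or always carry the two inequivalent actions. By connectedness, all blocks on one side carry equivalent actions. So the stabilizers in $T_i$ of the points of $\bO_0$ form a single conjugacy class $\Delta_i$, of size $d_i$. Similarly we obtain a class $\Delta_i'$ from $\bO_1$.

Call two points of $\bO$ equivalent if they lie on the same side and have the same stabilizer in every $T_i$. This is a pure $G$-invariant partition. No $\B_i$ refines it, because the points of a block of $\B_i$ have distinct stabilizers in $T_i$. So the partition is trivial, and $|C:N|\le d_1\cdots d_t$. This proves Step~1.
\medskip

We have now identified $\bO_0$ with $\prod\Delta_i$ and $\bO_1$ with $\prod\Delta_i'$. The group $T_i$ acts on the $i$th coordinate only, so $E$ is transitive on each side. Since $C/N$ is transitive on $\Delta_j$, its subgroup of order $d_i$ is trivial on $\Delta_j$ for $j\ne i$, and hence centralizes $T_j$. By \eqref{aut},
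\begin{equation}\label{comm}
U_i\text{ and }L_i\text{ centralize }L_j\quad\text{for }j\ne i.
\end{equation}

\noindent{\bf Step 2.} \emph{$S=RA$, where $\Ha(C,R)$ has as its edge set the $E$-orbit $\Or$ of $(\alpha,\beta)$, and $A$ satisfies condition (3).}

For $z\in N$ put $\Or_z=\{(\gamma,\delta^z):(\gamma,\delta)\in\Or\}$. These are the $E$-orbits lying over the $E$-orbit of $(\ba,\bb)$. They are distinct by Lemma~\ref{key}.

In each of the cases (a)--(e) of Lemma~\ref{types}, the group $T_i$ has exactly two orbits on $\Delta_i\times\Delta_i'$, and they have different sizes. So $G^+$ preserves the $E$-orbit of $(\ba,\bb)$, and it permutes the sets $\Or_z$. If $\Or^g=\Or_{a_g}$, then
$$(\Or_z)^g=\Or_{z^ga_g}.$$
Thus $G^+$ acts on $N$ by affine permutations. The edge set of $\Gamma$ is $\bigcup_{z\in A}\Or_z$, where $A$ is the orbit of $1$.

An element $c\in C$ acts as the translation by $a_c$. Hence $\Gamma(\alpha)$ is a union of $\langle a_c\rangle$-orbits, and $a_c=1$ by Lemma~\ref{twin}. So $\Or$ is $C$-invariant. It is the edge set of a graph $\Ha(C,R)$, and $S=RA$.

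It remains to check admissibility when $\B_i$ has type (c). By \eqref{comm}, $E$ induces inner automorphisms on $L_i$. It also centralizes $N$ and is transitive on $\Omega_0$. So the same epimorphism $\phi$ describes $\lambda_\gamma$ for all $\gamma\in\Omega_0$. An element $g\in G^+$ normalizes $T_i$, so it acts on $\Delta_i$ as a semilinear map, with field automorphism $\sigma$, say. By \eqref{aut} it acts on $L_i$ as this map does. The identity $\lambda_{\alpha^g}(h^g)=\lambda_\alpha(h)^g$ now gives
\begin{equation}\label{frob}
\phi(a)^g=\phi(a^\sigma)\qquad(a\in\F_q^*).
\end{equation}
So $g$ is admissible on $Z_i$, which we identify with $\F_q^*/\ker\phi$.
\medskip

\noindent{\bf Step 3.} \emph{$R=R_1\cdots R_t$, where $R_i=R\cap U_i$.}

Put $M_i=L_iZ_i$. This group has the same orbits as $U_i$. Let $R_i$ be the set of $x\in U_i$ for which $\beta^x$ lies in the $(M_i)_\alpha$-orbit of $\beta$.

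Every element of $E$ fixing $\ba$ has the form $zh_1\cdots h_t$, where $z\in N$ and $h_i\in L_i$ fixes $\ba$. Multiplying $h_i$ by an element of $Z_i$, we can make it fix $\alpha$. Hence $E_\alpha=(M_1)_\alpha\cdots(M_t)_\alpha$. If $g_i\in(M_i)_\alpha$ and $\beta^{g_i}=\beta^{x_i}$ with $x_i\in U_i$, then \eqref{comm} gives
$$\beta^{g_1\cdots g_t}=\beta^{x_1\cdots x_t}.$$
So $R=R_1\cdots R_t$.

By Lemma~\ref{key}, $R_j\cap N=\{1\}$. The groups $U_jN/N$ have coprime orders, so it follows that $R\cap U_i=R_i$.

Consequently, the edges of $\Or$ between $\alpha^{U_i}$ and $\beta^{U_i}$ form the graph $\Ha(U_i,R_i)$, and $M_i$ is transitive on them. If we identify $\alpha^{U_i}$ with $U_i$, then the neighbourhood $R_i^{-1}$ of $\beta$ in this graph is the $(M_i)_\beta$-orbit of $\alpha$.
\medskip

\noindent{\bf Step 4.} \emph{After a translation of $R_i$, the triple $(U_i,Z_i,R_i)$ is basic.}

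We drop the index $i$. Inversion is an automorphism of $U$, so it is enough to identify $R^{-1}$. We use one observation. Suppose that a permutation of $\alpha^U$ normalizes the action of $L$, centralizes $Z$, and fixes every $Z$-orbit. Then it centralizes the transitive group induced by $L$, by \eqref{aut}, and so it is induced by an element of $Z$.

We go through the cases of Lemma~\ref{types}.

(a) The set $R^{-1}$ is the complement of a point.

(b) By Theorem~\ref{prim}, $U$ acts as a Singer subgroup. The set $R^{-1}$ is a hyperplane, that is, a translate of $\{x\F_q^*:\tr(x)=0\}$.

(c) Put $Y=\ker\phi$. Then $\alpha^U$ is the $\SL(V)$-set $(V\setminus\{0\})/Y$, on which $Z=\F_q^*/Y$ acts by scalars. The group $U$ induces a Singer subgroup on the projective points. This includes the case $(r,q)=(2,8)$: there $Z=\F_8^*$ is centralized by $U$, so $U$ acts linearly by \eqref{frob}.

Thus we can identify $V$ with $\F_{q^r}$ so that a generator of $U$ acts on the points as a multiplication. By the observation above, it acts on $\alpha^U$ as a multiplication too. Since $U$ is regular on this set, $U=\F_{q^r}^*/Y$.

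Let $\alpha=vY$, and let $f$ be the linear form with kernel $\bb$ and $f(v)=1$. The group $M_\beta$ consists of the elements $h\lambda_\beta(h)^{-1}$ with $h\in H_\beta$. It preserves $f$ modulo $Y$ and is transitive on the points outside $\bb$. Therefore $R^{-1}=\{wY:f(w)=1\}$, which is a translate of $\{xY:\tr(x)=1\}$.

(d) The group $U$ acts on $\alpha^U$ as a Sylow $11$-subgroup of $L$. Its normalizer in $L$ has order $55$ and contains a subgroup of order $5$ fixing $\beta$. After a translation, this subgroup acts on $U=\Z_{11}$ as multiplication by the non-zero squares. It preserves $R^{-1}$, which has size $5$ or $6$. Up to inversion, $R^{-1}$ is the set of non-zero squares or its complement.

(e) Write $U=\Z_7\times\Z_2$. By the observation, $\Z_7$ acts on $\alpha^U$ as a Sylow $7$-subgroup of $L$. Its normalizer has order $21$ and contains an element of order $3$ fixing $\beta$. After a translation, this element or its inverse acts as $(x,\epsilon)\mapsto(2x,\epsilon)$.

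The invariant set $R^{-1}$ has four elements, with distinct first coordinates. So, up to inversion, it is $\{(0,\epsilon)\}\cup(\{1,2,4\}\times\{\delta\})$. If $\epsilon=\delta$, then $\Ha(U,R)$ has two components. The simple group $L$ would preserve both, although it is transitive on $\alpha^U$. So $\epsilon\ne\delta$, and we obtain a translate of $\{2,4,7,8\}\subset\Z_{14}$.

This completes the proof of necessity.

\paragraph{5.2 Sufficiency.}
For each basic triple, $\Ha(U,R)$ has an edge-transitive group of automorphisms which preserves the sides and centralizes $Z$. In cases (a), (b) and (d) we take $S_{|U|}$, $\PGL_r(q)$ and $\PSL_2(11)$; the graphs in (d) are the incidence and non-incidence graphs of the biplane on $11$ points. In case (c) we take $\GL_r(q)$, with the two sides viewed as the non-zero linear forms and the non-zero vectors modulo $Y$.

In case (e), let $L=\PSL_3(2)$ act on the cosets of the subgroups $A_4$ of a point stabilizer and of a line stabilizer. Let $Z$ interchange the two cosets over each point and over each line. The two signs agree on the stabilizer $S_3$ of a non-incident pair. So $L\times Z$ has an orbit of pairs which forms a bipartite graph of valency $4$. The group $\Z_7\times Z$ is regular on both sides, and the computation in Step~4(e) identifies the graph with $\Ha(U,R)$.

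Now let $S$ be as in the theorem. We may assume that $W=1$ and $S=R_1\cdots R_tA$. Consider the graph
$$\Ha(N\times U_1\times\cdots\times U_t,\ A\times R_1\times\cdots\times R_t),$$
defined in the same way for this abelian group. The graph $\Ha(C,S)$ is its quotient by the kernel $B$ of the multiplication map onto $C$. By (1) and (2), $B\le N\times Z_1\times\cdots\times Z_t$.

The translations are automorphisms of the product graph which centralize $B$. So are the elements of the groups above, acting on one coordinate each. Let $x\mapsto x^jz$ belong to the affine group in (3). By admissibility, each $U_i$ has an automorphism $\sigma_i$ which preserves $R_i$ and acts on $Z_i$ as the $j$th power. It is a power of $x\mapsto x^p$ in case (c), and the identity otherwise. Apply
$$(x,u_1,\ldots,u_t)\mapsto(x^j,u_1^{\sigma_1},\ldots,u_t^{\sigma_t})$$
on both sides, and then multiply by $z$ on side $1$. This is an automorphism of the product graph which normalizes $B$.

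Together these automorphisms generate an edge-transitive group normalizing $B$. Hence $\Ha(C,S)$ is edge-transitive. \hfill$\square$

\section{Proof of Theorem~\ref{odd} and the corollaries}

The graphs in (1) and (2) are arc-transitive bicirculants. The Petersen graph has an automorphism with two cycles of length $5$, so the same holds for $\Pi\times\Lambda$ in (3).

For (4), observe that $\PSL_3(2)$ acts on $\Fa(\Lambda)$, and so does every automorphism of $\Lambda$ preserving the set of triples. The stabilizer of two points $x,x'$ consists of the four elations with axis $xx'$. The non-trivial elation with centre $x$ fixes the lines through $x$ and interchanges the other two lines through $x'$, and symmetrically for $x'$. Hence, for any two vertices $y,y'$ of $\Lambda$,
\begin{equation}\label{fano}
\begin{gathered}
\PSL_3(2)\text{ is transitive on the pairs }((x,f),(x',f'))\\
\text{with }x\ne x',\ f(xx')=y,\ f'(xx')=y'.
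\end{gathered}
\end{equation}
So $\Fa(\Lambda)$ is arc-transitive. The cyclic group $\Z_7\times\Z_m$ is semiregular on its $14m$ vertices. Finally, passing from $\Sigma$ to $\Sigma[\overline{K}_k]$ preserves arc-transitivity, and the property of being a circulant or a bicirculant.
\medskip

Conversely, let $\Gamma$ be a connected arc-transitive bicirculant with respect to a cyclic group $C$ of odd order $n$. If $\Gamma$ is bipartite, then $C$ preserves the sides, and (1) holds. So let $\Gamma$ be non-bipartite.

Write $\Gamma=\Sigma[\overline{K}_k]$ with $\Sigma$ twin-free. If the partition into twin classes is mixed, then $\Sigma$ and $\Gamma$ are circulants. Otherwise $\Sigma$ is a bicirculant of twice odd order. It thus suffices to treat twin-free $\Gamma$, and to prove (2), or (3) or (4) with $k=1$. We use induction on $n$ and the notation of Section~3. Note that $N\ne C$. Indeed, if the two $C$-orbits were blocks, then $\Gamma$ would be bipartite or disconnected.
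\medskip

\noindent{\bf Case 1.} \emph{$\bO$ has a good partition.}

Apply Lemma~\ref{types}. In cases (b), (d), (e), and (c) with $r\ge3$, the two classes of actions of $T$ give a proper $2$-colouring of $\Gamma$. In case (c) with $r=2$, express each $\lambda_\gamma$ as a function $\phi_\gamma$ of the scalar induced on the point $\bar\gamma$. Then $\phi_\beta=\phi_\alpha^{-1}$ for adjacent vertices. Also $\phi_\alpha\ne\phi_\alpha^{-1}$, since $|Z|>1$ is odd. This again gives a proper $2$-colouring. So (a) or (f) holds.

Then $L\cong T$, and all its orbits on $\Omega$ are equivalent to one primitive non-regular $L$-set $\Delta$ of size $d$. The map $\gamma\mapsto(L_\gamma,\gamma^L)$ identifies $\Omega$ with $\Delta\times(\Omega/L)$, and $G$ acts coordinatewise. The orbits of $L$ on $\Delta\times\Delta$ have distinct sizes, so $G$ preserves each of them. The first coordinates of the arcs therefore form one such orbit, which is not the diagonal by \eqref{agree}. Since $L$ is trivial on the second coordinate,
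$$\Gamma\cong\Pi\times\Sigma.$$
Here $\Pi$ is $K_d$ in case (a), and the Petersen graph or its complement in case (f). The graph $\Sigma$ is the quotient on $\Omega/L$, which is a single loop if $L$ is transitive. It is connected, arc-transitive, non-bipartite and twin-free.

Suppose that the partition is mixed, with $d=2e$. Then $C$ induces a group of order $e$ on $\Delta$, and a regular group of order $n/e$ on $\Omega/L$. As $C$ is cyclic of order $n$, we have $\gcd(e,n/e)=1$. So $\Sigma$ is a circulant of order prime to $d$, and (2) or (3) holds.

Suppose that the partition is pure. Then $\Pi=K_d$, and $\Sigma$ is a bicirculant of order $2n/d$. As before, $\gcd(d,n/d)=1$. The induction hypothesis applies to $\Sigma$. The tensor product of two circulants of coprime orders is a circulant, and $K_d\times\Fa(\Lambda)\cong\Fa(K_d\times\Lambda)$. So $\Gamma$ has the required form.
\medskip

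\noindent{\bf Case 2.} \emph{$\bO$ has no good partition.}

Now no invariant partition of $\bO$ has blocks of odd size greater than $1$. There is a mixed partition $\B$ with blocks of size $2$, and $C/N$ is regular on $\B$. The kernel of $X$ on $\B$ has the form $N\times Q$, where $Q\trianglelefteq G$ is an elementary abelian $2$-group.

If $Q\ne1$, then its orbits have length $2$, and Lemma~\ref{twin} implies that $Q$ is semiregular. Then $|Q|=2$, the group $C\times Q$ is cyclic and regular, and (2) holds.

Assume that $Q=1$, so that $X/N$ is faithful on $\B$. Choose a minimal $G$-invariant partition $\B'$ of the set $\B$. Its block size $d$ is odd, and Theorem~\ref{prim}(1) applies to its blocks. Let $K$ be the kernel of $X$ on $\B'$. If the primitive group on a block were solvable, then $d$ would be prime, and the normal Sylow $d$-subgroup of $K/N$ would have orbits of length $d$ on $\bO$. This has been excluded, so the primitive group is almost simple.

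The argument of Case~2 in Lemma~\ref{piece} applies unchanged, because the kernel of $K$ on a block of $\B'$ induces a solvable group on the vertices lying over that block. Thus $K/N$ is faithful on each block of $\B'$, and $L=K^\infty$ is quasisimple. Put $T=LN/N$. Since $\Gamma$ is not bipartite, (F1) shows that the actions of $T$ on the blocks of $\B'$ are all equivalent.

For a vertex $\gamma$, let $F_\gamma$ be the union of the two $N$-orbits in the block of $\B$ containing $\bar\gamma$. Let $H_\gamma$ now denote the stabilizer of $F_\gamma$ in $L$, and let $I_\gamma$ be the group it induces on $F_\gamma$. Fix an arc $(\alpha,\beta)$. By connectedness, $H_\alpha$ and $H_\beta$ are the stabilizers of two distinct points in the action of degree $d$.

The $L$-orbits on $\bO$ cannot have length $d$, so $H_\alpha$ interchanges the two $N$-orbits in $F_\alpha$. Thus $I_\alpha\le N\wr\Z_2$ has an abelian subgroup of odd order and index $2$. In particular, a point stabilizer of $T$ has a subgroup of index $2$. By (F2) and (F3), $L$ is $M_{11}$, $\PSL_3(2)$, or a quotient of $\SL_r(q)$ with $q$ odd and $r\ge3$.
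\medskip

\noindent{\bf Subcase 2.1.} \emph{$I_\alpha$ is abelian.}

Each $I_\gamma$ has a unique involution. The cycles of these involutions form a $G$-invariant partition of $\Omega$ into pairs. After interchanging $\alpha$ and $\beta$ if necessary, there is an element $g\in H_\alpha\cap H_\beta$ which is trivial on $F_\alpha$ and interchanges the $N$-orbits in $F_\beta$. For $M_{11}$ and $\PSL_3(2)$ this is (F4). For $\SL_r(q)$, by (F3), we can take an element inducing the scalar $1$ on the first point and a non-square on the second.

A power of $g$ acts on $F_\beta$ as the involution of $I_\beta$. So $\Gamma(\alpha)$ contains one of the pairs, contrary to Lemma~\ref{twin}.
\medskip

\noindent{\bf Subcase 2.2.} \emph{$I_\alpha$ is non-abelian.}

The derived subgroup of $H_\alpha$ is not perfect. Hence $L=\PSL_3(q)$ with $q\in\{2,3\}$, and $H_\alpha$ is $S_4$ or $3^2{:}\GL_2(3)$. In both cases $I_\alpha\cong S_3$, and the kernel contains the elations whose centre is the point fixed by $H_\alpha$. An element of order $3$ of $I_\alpha$ is inverted by the elements interchanging the two $N$-orbits. So it acts on these orbits as $z$ and $z^{-1}$, where $z$ generates the subgroup $Z$ of order $3$ of $N$.

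Let $x(\gamma)$ be the point of the plane fixed by $H_\gamma$. If $q=3$, take a non-trivial elation with centre $x(\alpha)$ and axis $x(\alpha)x(\beta)$. It fixes $\alpha$ and induces an element of order $3$ on $F_\beta$. This contradicts Lemma~\ref{key}.

Hence $q=2$, and $L_\gamma=O_2(H_\gamma)$ is the kernel of $H_\gamma$ on the three lines through $x(\gamma)$. The $L$-orbits on $\Omega$ have length $42$ and are $Z$-invariant. The group $G$ preserves the class of the subgroups $H_\gamma$, so it acts on the Fano plane.

Let the vertices of $\Lambda$ be the $L$-orbits on the pairs $(\gamma,\ell)$, where $\gamma\in\Omega$ and $\ell$ is a line through $x(\gamma)$. Each $L$-orbit on $\Omega$ gives a triple of such vertices, so their number is $m=n/7$. Let $f_\gamma(\ell)$ be the orbit of $(\gamma,\ell)$. Since $H_\gamma$ induces $S_3$ on the lines through $x(\gamma)$, the map $\gamma\mapsto(x(\gamma),f_\gamma)$ is a $G$-equivariant bijection onto the vertex set of $\Fa(\Lambda)$.

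Let the arcs of $\Lambda$ be the pairs $(f_\gamma(\ell),f_\delta(\ell))$, where $(\gamma,\delta)$ is an arc of $\Gamma$ and $\ell=x(\gamma)x(\delta)$. Then $G$ is arc-transitive on $\Lambda$ and preserves the set of triples. By \eqref{fano}, $\Gamma\cong\Fa(\Lambda)$.

The $L$-orbits have even length, so they form a mixed partition, and $C$ is transitive on the triples. The group $Z$ fixes the points of the plane and moves every $\gamma$, so it is transitive on each triple. Therefore $\Lambda$ is a circulant, and its triples are the cosets of the subgroup of order $3$. Finally, $C$ acts faithfully on the union of the plane and the vertex set of $\Lambda$, inducing groups of orders $7$ and $m$ on the two parts. As $|C|=7m$, we get $7\nmid m$. So (4) holds, and the theorem is proved. \hfill$\square$
\bigskip

\noindent{\bf Proof of Corollary~\ref{dih}.}
Cyclic Haar graphs are dihedrants. So is a circulant on $\Z_{2n}$, by means of the maps $x\mapsto x+2$ and $x\mapsto1-x$.

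Conversely, follow the proof above with $C$ the cyclic subgroup of index $2$ in a regular dihedral group $D$. The quotient by a pure partition is again a dihedrant. So it suffices to exclude case (f) in Case~1, and the Fano plane in Subcase~2.2.

In the former, $D$ would induce on the ten pairs a transitive dihedral subgroup of $S_5$ of order $10$. This subgroup would be regular, but every involution of $S_5$ fixes a pair. In the latter, $D$ would induce an element of $\PSL_3(2)$ inverting an element of order $7$, and there is no such element. \hfill$\square$
\bigskip

\noindent{\bf Proof of Corollary~\ref{conf}.}
If the connection set contains a rotation $s$ and a reflection $b$, then $1,s,sb,b$ is a $4$-cycle. So the graph is a cyclic Haar graph. It is twin-free, and Theorem~\ref{haar} applies with $W=1$.

If two of the factors $R_1,\ldots,R_t,A$ have more than one element, then $S$ contains a translate of a set $\{xy,x'y,xy',x'y'\}$ with $x\ne x'$ and $y\ne y'$. This yields a $4$-cycle. Hence either $t=0$, or $t=1$ and $|A|=1$. In the second case connectedness gives $C=U_1$.

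Two vertices on one side of $\Ha(U,R)$, in different $Z$-orbits, have the following numbers of common neighbours in cases (a)--(e), respectively:
$$|U|-2,\qquad\frac{q^{r-2}-1}{q-1},\qquad q^{r-2}|Y|,\qquad2\text{ or }3,\qquad1.$$
This number is at most $1$ only in the cases stated. \hfill$\square$

\end{document}
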